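\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\st}{\operatorname{star}}

\title{On parabolic subgroups of trickle groups\\ and cactus groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in the cactus group of any Coxeter system, the conjugates of the cactus subgroups of standard subsystems are closed under intersection. This comes from a result valid in every trickle group: two parabolic subgroups intersect in a parabolic subgroup as soon as one of them is saturated, that is, defined by a lower set of vertices.

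We also show that every element of a trickle group lies in a smallest saturated parabolic subgroup, even if the defining graph is infinite. When the generators have infinite order, this subgroup is unchanged by taking nonzero powers or roots.

The saturation hypothesis cannot be removed. If the graph is finite and the generators have infinite order, the family of all parabolic subgroups is closed under intersection precisely when the defining presentation is that of a right-angled Artin group.
\end{abstract}

\section{Introduction}

Trickle groups were introduced by Bellingeri, Godelle and Paris~\cite{BGP} as a common generalization of right-angled Artin groups, right-angled Coxeter groups and cactus groups. They are defined by a graph with partially ordered vertices. Adjacent incomparable generators commute, and each generator permutes, by conjugation, those below it. The family contains the cactus group of every Coxeter system~\cite{DJS} and, if infinite graphs are allowed, Thompson's group~$F$.

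These groups have much in common with Coxeter and Artin groups. Their word problem has a solution in the style of Tits, and they have standard parabolic subgroups, which are again trickle groups. The intersection of two standard parabolic subgroups is a standard parabolic subgroup~\cite[Corollary 2.12]{BGP}. Genevois has also studied cactus groups and trickle groups through the median and quasi-median geometry of their Cayley graphs~\cite{Gen1,Gen2}.

We will be concerned with the intersection problem for arbitrary parabolic subgroups, that is, for the conjugates of the standard ones. This problem has a positive answer in Coxeter groups (see~\cite{Qi}), in right-angled Artin groups~\cite{DKR}, in graph products~\cite{AM}, in Artin groups of spherical type~\cite{CGGW} and, by a recent preprint, in all Artin groups of finite rank~\cite{OAI}. It has a negative answer in virtual Artin groups~\cite{GGP}. To our knowledge, for trickle groups other than graph products only the standard case had been treated.

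The argument used in graph products does not carry over as it stands. In a trickle group, a generator which moves across a word may change the letters of that word, and we will see that this does produce intersections which are not parabolic. The difficulty disappears if the set of vertices defining one of the subgroups contains, with each vertex, all smaller ones. We call such a parabolic subgroup \emph{saturated}. Our main result is the following:

\medskip\noindent
\textbf{Theorem~\ref{T:intersection}.}
\emph{Let $P$ and $Q$ be parabolic subgroups of a trickle group. If $P$ is saturated, then $P\cap Q$ is parabolic. If both are saturated, so is $P\cap Q$.}
\medskip

In the cactus group $C(W,S)$ of a Coxeter system, each $I\subseteq S$ determines a subgroup $C_I\cong C(W_I,I)$. These subgroups are saturated, and for them we get a sharper statement:

\medskip\noindent
\textbf{Theorem~\ref{T:cactus}.}
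\emph{Let $(W,S)$ be a Coxeter system and $I,J\subseteq S$. In $C(W,S)$, the intersection of a conjugate of $C_I$ and a conjugate of $C_J$ is a conjugate of $C_K$ for some $K\subseteq I$.}
\medskip

If the graph is finite, it follows that saturated parabolic subgroups form a complete lattice (Theorem~\ref{T:lattice}). For infinite graphs there is no chain condition to rely on, but single elements still have closures:

\medskip\noindent
\textbf{Theorem~\ref{T:closure}.}
\emph{Every element $g$ of a trickle group lies in a smallest saturated parabolic subgroup $P_g$.}

\medskip\noindent
\textbf{Theorem~\ref{T:powers}.}
\emph{If all generators have infinite order, then $P_{g^m}=P_g$ for every $g$ and every $m\neq0$.}
\medskip

Finally, we will determine when the saturation hypothesis can be dropped, for finite graphs and generators of infinite order. For these groups, the same statement answers the questions on bi-orderability and residual torsion-free nilpotence in~\cite[Section 1]{BGP}.

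\medskip\noindent
\textbf{Theorem~\ref{T:sharp}.}
\emph{Let $G$ be the trickle group of a finite graph, with all generators of infinite order. The following are equivalent: any two parabolic subgroups intersect in a parabolic subgroup; every parabolic subgroup is closed under roots; $G$ is residually torsion-free nilpotent; $G$ is bi-orderable; all defining relations are commutations.}
\medskip

We do not obtain such a classification when generators of finite order are allowed. We only show that the hypothesis is already needed in the classical cactus group on five strands.

\section{Trickle groups and saturated parabolic subgroups}

Let $\Gamma$ be a simplicial graph, possibly infinite, with vertex set~$V$. We write $\st(x)$ for the full subgraph spanned by $x$ and its neighbours. Suppose we are given a partial order $\le$ on $V$, a map $\mu:V\to\{2,3,\dots\}\cup\{\infty\}$, and an automorphism $\varphi_x$ of $\st(x)$ for each $x\in V$. We write $x\perp y$ if $x$ and $y$ are adjacent and incomparable.

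\begin{definition}[\cite{BGP}]
These data form a \emph{trickle graph} if the following hold:
\begin{itemize}
\item[(a)] If $x<y$, then $x$ and $y$ are adjacent.
\item[(b)] If $x\perp y$ and $z\le y$, then $x\perp z$.
\item[(c)] For $y,z\in\st(x)$, one has $z\le y$ if and only if $\varphi_x(z)\le\varphi_x(y)$.
\item[(d)] If $\varphi_x(y)\ne y$, then $y<x$.
\item[(e)] If $\mu(x)$ is finite, the order of $\varphi_x$ divides $\mu(x)$.
\item[(f)] $\mu(\varphi_x(y))=\mu(y)$ for all $y\in\st(x)$.
\item[(g)] If $z<y<x$, then $\varphi_x(\varphi_y(z))=\varphi_{\varphi_x(y)}(\varphi_x(z))$.
\end{itemize}
The \emph{trickle group} $G$ is generated by $V$, with relations $x^{\mu(x)}=1$ when $\mu(x)$ is finite, and $\varphi_x(y)\,x=\varphi_y(x)\,y$ when $x$ and $y$ are adjacent.
\end{definition}

We fix a trickle graph and its group $G$ for the rest of the paper. For $X\subseteq V$, we denote by $G_X$ the subgroup generated by~$X$.

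\begin{definition}
A subset $X\subseteq V$ is \emph{parabolic} if $\varphi_x^{\pm1}(y)\in X$ for all adjacent $x,y\in X$. It is \emph{saturated} if $y<x$ and $x\in X$ imply $y\in X$. A \emph{parabolic subgroup} is a conjugate of some $G_X$ with $X$ parabolic. We call it \emph{saturated} if $X$ can be chosen saturated.
\end{definition}

By (c) and (d), the map $\varphi_x$ permutes the vertices below $x$ and fixes the rest of $\st(x)$. Hence every saturated subset is parabolic. If the order is trivial, then $G$ is a graph product of cyclic groups and every subset is saturated.

The following sets will be used throughout:
\[
D(x)=\{y\in V:\ y<x \text{ or } y\perp x\}.
\]
The relations attached to the edges say exactly that $xyx^{-1}=\varphi_x(y)$ for all $x\in V$ and $y\in D(x)$.

\begin{lemma}\label{L:D}
The set $D(x)$ is saturated, and $\varphi_x$ permutes it, preserving adjacency and order. Moreover, for adjacent $y,z\in D(x)$ and $a,b\in\Z$,
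\[
\varphi_x^a(\varphi_y^b(z))=\varphi_{\varphi_x^a(y)}^b(\varphi_x^a(z)).
\]
\end{lemma}

\begin{proof}
The first sentence follows from (b), (c) and (d). Let us check the formula for $a=b=1$. If $z\not<y$, both sides equal $\varphi_x(z)$. If $z<y<x$, it is condition~(g). If $z<y$ and $y\perp x$, then $\varphi_x$ fixes $y$, $z$ and $\varphi_y(z)$ by (b) and (d), so both sides equal $\varphi_y(z)$.

Thus $\varphi_x$ conjugates the permutation $\varphi_y$ of $D(x)\cap\st(y)$ to the permutation $\varphi_{\varphi_x(y)}$ of $D(x)\cap\st(\varphi_x(y))$. As this holds for all $y\in D(x)$, the general formula follows.
\end{proof}

\section{Results on reduced words}

A \emph{syllable} is a symbol $x^a$, where $x\in V$ and $a$ is a nonzero element of $\Z/\mu(x)\Z$ (of $\Z$, if $\mu(x)=\infty$). We call $x$ its \emph{vertex}. A \emph{word} $w$ is a finite sequence of syllables, and $\overline w$ denotes the element it represents. The length $\ell(g)$ of $g\in G$ is the least number of syllables in a word representing $g$, and a word which attains it is \emph{reduced}.

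If $x$ and $y$ are adjacent, two consecutive syllables $x^a$, $y^b$ can be \emph{swapped}:
\[
(x^a,\,y^b)\ \longrightarrow\ \big(\varphi_x^a(y)^b,\ \varphi_y^{-b}(x)^a\big).
\]
If the two vertices are comparable, the syllable with the smaller vertex will be called the \emph{lower} one. Only a lower syllable can change its vertex, and its new vertex is still smaller than the other. A swap preserves the element represented, and it is undone by a second swap at the same position. Two words are \emph{equivalent} if they are related by a sequence of swaps. Swaps are compatible with taking formal inverses of words, so each statement below has a mirror image, in which left and right are exchanged.

We will use the following solution to the word problem.

\begin{theorem}[{\cite[Section 5]{BGP}}]\label{T:Tits}
A word is reduced if and only if no equivalent word has two consecutive syllables with the same vertex. Two reduced words representing the same element are equivalent.
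\end{theorem}

If $X$ is parabolic, words with all their vertices in $X$ keep this property under swaps, and under merging consecutive syllables with the same vertex. Hence Theorem~\ref{T:Tits} has the following consequence (see~\cite[Theorem 2.10]{BGP}).

\begin{corollary}\label{C:standard}
Let $X$ be parabolic. All vertices of a reduced word representing an element of $G_X$ belong to $X$, and $G_X$ is the trickle group of the full subgraph spanned by~$X$.
\end{corollary}

We will need to follow individual syllables along a sequence of swaps. As their vertices may change on the way, we first check that the outcome does not depend on the sequence.

\begin{lemma}\label{L:hexagon}
In a word with three syllables, one can swap successively at positions $1,2,1$ if and only if one can do so at positions $2,1,2$. In that case the two resulting words are equal.
\end{lemma}

\begin{proof}
By symmetry, we may assume that the swaps $1,2,1$ are possible. Denote the vertices of the four words by
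\[
(x,y,z)\to(y_1,x_1,z)\to(y_1,z_1,x_2)\to(z_2,y_2,x_2).
\]
We claim that one of the three syllables is never the lower one. Otherwise each is lower in exactly one swap, which leaves two cases. In the first, $x<y$, $z<x_1$ and $y_1<z_1$. But the first two inequalities give $z_1<x_1<y=y_1$. In the second, $y<x$, $x_1<z$ and $z_1<y_1$. But the first two inequalities give $y_1<x=x_1<z=z_1$. This proves the claim.

Let $m=e^a$ be such a syllable, with $e\in V$. It is unchanged by all three swaps. Each of the other two has its vertex in $D(e)$ before and after being swapped with $m$. So its vertex is in $D(e)$ either just before or just after the swap not involving $m$. In that swap, a syllable which is not lower keeps its vertex, and a lower syllable stays below the other one. Since $D(e)$ is saturated, both vertices lie in $D(e)$ before and after that swap.

Let $\alpha=\varphi_e^a$, acting on syllables through their vertices. We have shown that one of our four words has the form $(m,s,s')$ or $(\alpha s,\alpha s',m)$, where $s$ and $s'$ have adjacent vertices in $D(e)$. Let $(r',r)$ be the result of swapping $(s,s')$. By Lemma~\ref{L:D}, swapping $(\alpha s,\alpha s')$ gives $(\alpha r',\alpha r)$. So we have a cycle of six swaps, at alternating positions:
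\begin{align*}
(m,s,s')&\to(\alpha s,m,s')\to(\alpha s,\alpha s',m)\to(\alpha r',\alpha r,m)\\
&\to(\alpha r',m,r)\to(m,r',r)\to(m,s,s').
\end{align*}
The given three swaps form one half of this cycle, and the other half provides the swaps $2,1,2$.
\end{proof}

Let us now give distinct \emph{marks} to the syllables of a word, and let every swap exchange the two marks involved. We will speak of \emph{equivalent marked words}.

\begin{proposition}\label{P:marks}
Let $w$ and $w'$ be equivalent marked words.
\begin{enumerate}
\item If two marks are consecutive in $w$ and appear in the opposite order in $w'$, then the corresponding syllables of $w$ can be swapped.
\item If the first $k$ marks of $w$ and of $w'$ form the same set, then the prefixes of length $k$ are equivalent, and so are the remaining suffixes. In particular, if the first marks agree, then the first syllables are equal.
\end{enumerate}
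\end{proposition}

\begin{proof}
A sequence of swaps from $w$ to $w'$ expresses a permutation $\pi$ as a product of adjacent transpositions. By Tits' solution to the word problem in the symmetric group~\cite{Tits}, this expression can be turned into any reduced expression of $\pi$ by deleting squares, exchanging distant transpositions and applying braid relations. Each of these operations gives a sequence of swaps which can still be performed and still leads to $w'$. This is clear for the first two, and it is Lemma~\ref{L:hexagon} for the third.

Hence every reduced expression of $\pi$ can be performed and leads to $w'$. In case~1, some reduced expression starts with the required transposition. In case~2, no reduced expression involves the transposition $(k,k+1)$.
\end{proof}

\begin{lemma}\label{L:product}
Suppose that the words $w_1$ and $w_2$ are reduced, but $w_1w_2$ is not. Then there is a vertex $x$ such that some word equivalent to $w_1$ ends with a power of $x$, and some word equivalent to $w_2$ begins with a power of~$x$.
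\end{lemma}

\begin{proof}
Mark $w_1w_2$, and give colour $i$ to the marks of $w_i$. By Theorem~\ref{T:Tits}, some equivalent marked word contains two consecutive syllables with the same vertex. Call this pair the \emph{block}. Its members cannot be swapped, so by Proposition~\ref{P:marks} they are in their original order. Their colours are then $(1,1)$, $(1,2)$ or $(2,2)$, and we give the block the value $1$, $3/2$ or $2$, respectively. The value of any other syllable will be its colour.

By the definition of a swap, a syllable next to the block which can be swapped with the nearer member can then be swapped with the other one. Afterwards, the two members again have equal vertices.

Suppose that two consecutive items, each a single syllable or the block, have strictly decreasing values. The two syllables at which they meet have colours $2$ and $1$, so they can be swapped by Proposition~\ref{P:marks}. Hence the two items can be exchanged. After finitely many exchanges the values are nondecreasing. We then have a word $w_1'w_2'$, where $w_i'$ carries the marks of colour $i$, and so is equivalent to $w_i$. Since $w_1'$ and $w_2'$ are reduced, the block consists of the last syllable of $w_1'$ and the first one of~$w_2'$.
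\end{proof}

\begin{corollary}\label{C:coset}
Let $X$ be parabolic and let $g$ have minimal length in $G_Xg$. Then no reduced word for $g$ begins with a vertex of $X$, and $\ell(pg)=\ell(p)+\ell(g)$ for all $p\in G_X$.
\end{corollary}

\begin{proof}
The first assertion is immediate from minimality. The second follows from the first, by Corollary~\ref{C:standard} and Lemma~\ref{L:product}.
\end{proof}

\section{Transporting vertices along a word}

In this section we describe the conjugations between reduced words in which no cancellation occurs. The simplest ones send a generator to a generator, one syllable at a time.

\begin{definition}
Let $w=(y_1^{b_1},\dots,y_k^{b_k})$ be a word. We denote by $D(w)$ the set of vertices $x$ for which there is a sequence $x=x_0,x_1,\dots,x_k$ such that
\[
x_{i-1}\in D(y_i)\quad\text{and}\quad x_i=\varphi_{y_i}^{-b_i}(x_{i-1})\qquad(1\le i\le k).
\]
For $x\in D(w)$, the vertex $x^w=x_k$ is the \emph{transport} of $x$ along~$w$.
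\end{definition}

\begin{lemma}\label{L:transport}
The set $D(w)$ is saturated, and $x\mapsto x^w$ is a bijection from $D(w)$ to $D(w^{-1})$, whose inverse is the transport along $w^{-1}$. It preserves adjacency and order. Moreover $\overline w^{\,-1}x\,\overline w=x^w$, and
$\varphi_x^{\pm1}(y)^w=\varphi_{x^w}^{\pm1}(y^w)$ for adjacent $x,y\in D(w)$.
\end{lemma}

\begin{proof}
For a single syllable, this is Lemma~\ref{L:D} together with the defining relations. The general case follows by induction on the number of syllables.
\end{proof}

The next lemma is where the saturation hypothesis plays its role: it prevents a syllable from modifying the word that it crosses.

\begin{lemma}\label{L:key}
Let $X$ be saturated, and let $w$ be a reduced word such that $\overline w$ has minimal length in $G_X\overline w$. Let $x\in X$, and suppose that the first syllable of $x^aw$ can be moved to the right end by successive swaps. Then $x\in D(w)$, and the resulting word is $w\,(x^w)^a$.
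\end{lemma}

\begin{proof}
Write $w=(y_1^{b_1},\dots,y_k^{b_k})$, and let $w'$ be its longest prefix with $x\in D(w')$. Moving $x^a$ across $w'$ leaves $w'$ unchanged, and turns $x^a$ into $(x^{w'})^a$. So we just need to show that $w'=w$.

If not, let $y^b$ be the syllable following $w'$. The vertices $x^{w'}$ and $y$ are adjacent, as the next swap is possible, but $x^{w'}\notin D(y)$. Hence $y<x^{w'}$. By Lemma~\ref{L:transport}, we have $y=z^{w'}$ for some $z<x$. Then $z\in X$, since $X$ is saturated. Now $\overline{w'}\,y^b=z^b\,\overline{w'}$, so $z^{-b}\overline w$ is an element of $G_X\overline w$ of length less than $k$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:crossing}
Suppose that $uw$ and $wv$ are reduced words representing the same element. Then one of the following holds:
\begin{enumerate}
\item Some word equivalent to $u$ and some word equivalent to $w$ begin with the same syllable.
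\item In $uw$, the syllables of $u$ can be moved across those of $w$ one after the other, starting from the last, and they then form a word equivalent to $v$. Likewise, in $wv$, the syllables of $v$ can be moved across those of $w$ starting from the first, and they then form a word equivalent to~$u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark $uw$. By Theorem~\ref{T:Tits} there is a sequence of swaps from $uw$ to $wv$, which we use to mark $wv$.

Suppose that the prefix $w$ of $wv$ carries some mark of $u$, and let $i$ be the first one. All marks preceding $i$ in $wv$ follow it in $uw$. By Proposition~\ref{P:marks} we can move $i$ to the front, obtaining a marked word $w'v$ with $w'$ equivalent to $w$. Now all marks preceding $i$ in $uw$ follow it in $w'v$. So we can also move $i$ to the front of $uw$, obtaining $u'w$ with $u'$ equivalent to $u$. The words $u'w$ and $w'v$ have the same first mark, hence the same first syllable. This is case~1.

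Otherwise, the marks of $u$ are exactly those of the suffix $v$ of $wv$. Any mark of $u$ and any other mark then appear in opposite orders in $uw$ and $wv$. By Proposition~\ref{P:marks}, all the swaps described in case~2 are possible, and they have the stated results.
\end{proof}

\section{Parabolic closure of an element}

We will obtain the closure of an element from the support of a well-chosen conjugate, as is done in~\cite{CGGW} for Artin groups of spherical type. Here it is enough to take a conjugate of minimal length, but the support has to be defined with some care, since equivalent words may involve different vertices.

\begin{definition}
The \emph{support} of $g\in G$, denoted $\supp(g)$, is the set of all $y\in V$ such that $y\le x$ for some vertex $x$ of a reduced word representing~$g$.
\end{definition}

A swap does not modify this set, so it is independent of the reduced word. Clearly $\supp(g)$ is saturated and $g\in G_{\supp(g)}$.

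\begin{proposition}\label{P:support}
Let $g$ have minimal length in its conjugacy class, and let $X=\supp(g)$. If $Y$ is saturated and $k^{-1}gk\in G_Y$, then $k^{-1}G_Xk\subseteq G_Y$.
\end{proposition}

\begin{proof}
We argue by induction on $\ell(k)$, for all such $g$ at once. If $k=1$, then $X\subseteq Y$ by Corollary~\ref{C:standard}. In general, both the hypothesis and the conclusion depend only on $kG_Y$, so we may assume that $k$ has minimal length in this coset.

Let $q=k^{-1}gk$. By the mirror image of Corollary~\ref{C:coset},
\[
\ell(k)+\ell(q)=\ell(kq)=\ell(gk)\le\ell(g)+\ell(k).
\]
Since $\ell(q)\ge\ell(g)$, equality holds. Hence, if $u$, $w$ and $v$ are reduced words for $g$, $k$ and $q$, then $uw$ and $wv$ are reduced. We consider the two cases of Lemma~\ref{L:crossing}.

\smallskip
\underline{Case 1}: There are reduced words $su_1$ for $g$ and $sw_1$ for $k$, where $s$ is a syllable. The word $u_1s$ represents a conjugate $g'$ of $g$ and has $\ell(g)$ syllables. So it is reduced, $g'$ has minimal length in its class, and $\supp(g')=X$. Now $k_1=\overline{w_1}$ is shorter than $k$, and $k_1^{-1}g'k_1=q$. By induction, $k_1^{-1}G_Xk_1\subseteq G_Y$. As $\overline s\in G_X$, the left hand side equals $k^{-1}G_Xk$.

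\smallskip
\underline{Case 2}: The syllables of $v$ can be moved across $w$, and they then form a word $u'$ equivalent to $u$. The vertices of $v$ lie in $Y$. By the mirror image of Lemma~\ref{L:key}, applied to one syllable after another, every vertex of $u'$ is the transport along $w^{-1}$ of a vertex of $Y$. That is, the vertices of $u'$ belong to
\[
Z=\{x\in D(w):\ x^w\in Y\}.
\]
This set is saturated by Lemma~\ref{L:transport}, so $X\subseteq Z$. Therefore $k^{-1}xk=x^w\in Y$ for all $x\in X$.
\end{proof}

\begin{theorem}\label{T:closure}
Every element $g$ of a trickle group lies in a smallest saturated parabolic subgroup $P_g$. Namely, if $g'=h^{-1}gh$ is a conjugate of minimal length, then $P_g=h\,G_{\supp(g')}\,h^{-1}$.
\end{theorem}

\begin{proof}
This subgroup is a saturated parabolic subgroup containing $g$. If $g\in kG_Yk^{-1}$ with $Y$ saturated, we apply Proposition~\ref{P:support} to $g'$ and $h^{-1}k$, and obtain $hG_{\supp(g')}h^{-1}\subseteq kG_Yk^{-1}$.
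\end{proof}

We will call $P_g$ the \emph{parabolic closure} of $g$. Its minimality implies that $P_{h^{-1}gh}=h^{-1}P_gh$ for every $h\in G$.

\section{Intersecting two parabolic subgroups}

As in Coxeter groups and graph products, we compute an intersection from a shortest element of a double coset. This gives an explicit generating set.

\begin{proposition}\label{P:formula}
Let $X$ be saturated and $Y$ parabolic. Let $g$ have minimal length in $G_XgG_Y$, and let $w$ be a reduced word for $g$. Then
\[
G_X\cap gG_Yg^{-1}=G_Z,\qquad\text{where}\quad Z=\{x\in X\cap D(w):\ x^w\in Y\}.
\]
The set $Z$ is parabolic, and it is saturated if $Y$ is saturated.
\end{proposition}

\begin{proof}
The set $X\cap D(w)$ is saturated, and transport respects the order and the maps $\varphi_x$. This gives the last sentence. For $x\in Z$ we have $g^{-1}xg=x^w\in Y$, so $G_Z$ is contained in the intersection.

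Conversely, suppose that $pg=gq$ with $p\in G_X$ and $q\in G_Y$. Let $u$ and $v$ be reduced words for $p$ and $q$. Their vertices lie in $X$ and $Y$, respectively. Since $g$ has minimal length in both $G_Xg$ and $gG_Y$, the words $uw$ and $wv$ are reduced by Corollary~\ref{C:coset}. The same corollary excludes case~1 of Lemma~\ref{L:crossing}.

So the syllables of $u$ can be moved across $w$, and they then form a word $v'$ equivalent to $v$. By Lemma~\ref{L:key}, each syllable $x^a$ of $u$ in turn satisfies $x\in D(w)$, leaves $w$ unchanged, and becomes $(x^w)^a$. The vertices of $v'$ lie in $Y$, as $Y$ is parabolic. Hence all vertices of $u$ lie in $Z$, and $p\in G_Z$.
\end{proof}

\begin{theorem}\label{T:intersection}
Let $P$ and $Q$ be parabolic subgroups of a trickle group. If $P$ is saturated, then $P\cap Q$ is parabolic. If both are saturated, so is $P\cap Q$.

More precisely, if $P=hG_Xh^{-1}$ with $X$ saturated, then $P\cap Q=hp\,G_Z\,(hp)^{-1}$ for some $p\in G_X$ and some parabolic $Z\subseteq X$, which can be taken saturated if $Q$ is saturated.
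\end{theorem}

\begin{proof}
Write $Q=kG_Yk^{-1}$, where $Y$ is parabolic, and saturated if $Q$ is. Decompose $h^{-1}k=pgq$, where $p\in G_X$, $q\in G_Y$, and $g$ has minimal length in its double coset. Then
\[
P\cap Q=hp\,\big(G_X\cap gG_Yg^{-1}\big)\,(hp)^{-1},
\]
and we apply Proposition~\ref{P:formula}.
\end{proof}

\section{Powers and roots}

In this section we assume that $\mu(x)=\infty$ for every vertex. These are the \emph{preGarside} trickle groups of~\cite{BGP}. The graph may still be infinite.

\begin{theorem}\label{T:powers}
If all generators have infinite order, then $P_{g^m}=P_g$ for every $g\in G$ and every $m\neq0$.
\end{theorem}

\begin{proof}
After conjugating, we may assume that $g$ has minimal length in its class, so $P_g=G_X$ with $X=\supp(g)$. We have $P_{g^m}\subseteq G_X$. By Theorem~\ref{T:intersection},
\[
P_{g^m}=G_X\cap P_{g^m}=pG_Zp^{-1}
\]
for some $p\in G_X$ and some saturated $Z\subseteq X$. We must show that $Z=X$.

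Suppose not. The set $X$ consists of finitely many vertices and those below them, so each of its elements is less than or equal to a maximal one. As $Z$ is saturated, it misses some maximal element $x$ of $X$. The set $X'=X\setminus\{x\}$ is saturated and contains $Z$. The neighbours of $x$ in $X$ form the set $L=X\cap D(x)$, which is permuted by $\varphi_x$. So conjugation by $x$ induces an automorphism of $G_L$. Comparing the presentations given by Corollary~\ref{C:standard}, we see that $G_X$ is the HNN extension of $G_{X'}$ along this automorphism, with stable letter~$x$.

The group $G_X$ acts without inversions on the associated Bass--Serre tree, and the vertex stabilizers are the conjugates of $G_{X'}$ in $G_X$. The element $g^m\in pG_{X'}p^{-1}$ fixes a vertex. Then $g$ also fixes a vertex, since the nonzero powers of a hyperbolic automorphism of a tree are hyperbolic~\cite[I.6.4]{Serre}. Hence $g$ lies in a saturated parabolic subgroup strictly contained in $G_X=P_g$, a contradiction.
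\end{proof}

\begin{corollary}\label{C:roots}
Suppose that all generators have infinite order, and let $P$ be a saturated parabolic subgroup. If $g^m\in P$ for some $m\ne0$, then $g\in P$.
\end{corollary}

\begin{proof}
We have $g\in P_g=P_{g^m}\subseteq P$.
\end{proof}

\begin{remark}
Taking $P=\{1\}$ shows that $G$ is torsion-free, with no restriction on the graph. For finite graphs this is~\cite[Theorem 2.16]{BGP}.
\end{remark}

\section{Lattices of parabolic subgroups and cactus groups}

For finite graphs, we pass from two subgroups to arbitrary families by the usual chain argument (compare~\cite{CGGW}).

\begin{theorem}\label{T:lattice}
Suppose that $V$ is finite. The intersection of any family of saturated parabolic subgroups is the intersection of a finite subfamily, and hence is a saturated parabolic subgroup. Therefore these subgroups form a complete lattice under inclusion.
\end{theorem}

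\begin{proof}
Let $Q\subsetneq P$ be saturated parabolic subgroups, with $P$ conjugate to $G_X$ and $X$ saturated. By Theorem~\ref{T:intersection}, $Q=P\cap Q$ is conjugate to $G_Z$ for some saturated $Z\subsetneq X$. So a strictly descending chain has at most $|V|+1$ terms.

Among the finite intersections of members of a given family there is then a minimal one. It is contained in every member, so it is the intersection of the whole family. This provides the meets, the empty intersection being $G$. The join of a family is the intersection of the saturated parabolic subgroups containing all its members.
\end{proof}

We now turn to cactus groups. Let $(W,S)$ be a Coxeter system. Denote by $\mathcal S$ the set of nonempty subsets $T\subseteq S$ whose Coxeter graph is connected and such that $W_T$ is finite. Let $w_T$ be the longest element of $W_T$. We say that two subsets of $S$ are \emph{orthogonal} if they are disjoint and commute elementwise. The \emph{cactus group} $C(W,S)$ has generators $x_T$, for $T\in\mathcal S$, and relations
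\begin{align*}
x_T^2&=1,\\
x_Ux_T&=x_Tx_U &&\text{if $T$ and $U$ are orthogonal},\\
x_Ux_T&=x_{w_UTw_U}\,x_U &&\text{if $T\subsetneq U$}.
\end{align*}
This is a trickle group~\cite[Lemma 2.1]{BGP}. The vertices are ordered by inclusion, and $x_T\perp x_U$ exactly when $T$ and $U$ are orthogonal.

For $I\subseteq S$, the set $V_I=\{x_T: T\in\mathcal S,\ T\subseteq I\}$ is saturated. By Corollary~\ref{C:standard}, it generates a subgroup $C_I$ isomorphic to $C(W_I,I)$. In general there are other saturated sets, so the next result needs an additional argument.

\begin{theorem}\label{T:cactus}
Let $(W,S)$ be a Coxeter system and $I,J\subseteq S$. In $C(W,S)$, the intersection of a conjugate of $C_I$ and a conjugate of $C_J$ is a conjugate of $C_K$ for some $K\subseteq I$.
\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{T:intersection}, it suffices to consider $C_I\cap gC_Jg^{-1}$, where $g$ has minimal length in $C_IgC_J$. Let $w=(x_{U_1},\dots,x_{U_k})$ be a reduced word for $g$, and denote by $w_{[i]}$ its prefix of length $i$. By Proposition~\ref{P:formula}, the intersection is generated by the saturated set
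\[
Z=\{x\in V_I\cap D(w):\ x^w\in V_J\}.
\]
We write $x_s$ for $x_{\{s\}}$, and set $K=\{s\in I: x_s\in Z\}$. Since $Z$ is saturated, $Z\subseteq V_K$. For the opposite inclusion, take $T\in\mathcal S$ with $T\subseteq K$, and define
\[
T_i=\{s'\in S:\ x_{s'}=(x_s)^{w_{[i]}}\text{ for some } s\in T\}.
\]

\textbf{Claim:} For $0\le i\le k$, we have $T_i\in\mathcal S$, $x_T\in D(w_{[i]})$ and $(x_T)^{w_{[i]}}=x_{T_i}$.

This is clear for $i=0$, so assume it for $i-1$. Every $s'\in T_{i-1}$ satisfies $x_{s'}\in D(x_{U_i})$. So either $s'\in U_i$, or $\{s'\}$ is orthogonal to $U_i$. The Coxeter graph has no edge between elements of these two kinds, and $T_{i-1}$ is connected. Hence $T_{i-1}$ is either orthogonal to $U_i$ or contained in it.

We cannot have $T_{i-1}=U_i$. Indeed, in that case
\[
x_T\,g=x_{U_1}\cdots x_{U_{i-1}}\,x_{U_i}^2\,x_{U_{i+1}}\cdots x_{U_k}
\]
would be an element of $C_Ig$ shorter than $g$. Therefore $x_{T_{i-1}}\in D(x_{U_i})$. Transport along $x_{U_i}$ acts on $T_{i-1}$ as it does on each of its elements: trivially in the orthogonal case, and by conjugation by $w_{U_i}$ in the other. This proves the claim.

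Finally $T_k\subseteq J$, because $T\subseteq K$. So $x_T\in Z$. We conclude that $Z=V_K$, and the intersection is $C_K$.
\end{proof}

\begin{corollary}
If $S$ is finite, the conjugates of the subgroups $C_I$ are closed under arbitrary intersections, and form a complete lattice under inclusion.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:lattice}, any intersection of such subgroups is a finite intersection, so Theorem~\ref{T:cactus} applies. Joins are obtained as in Theorem~\ref{T:lattice}.
\end{proof}

\section{Parabolic subgroups which are not saturated}

We finish by showing that some hypothesis is needed in Theorem~\ref{T:intersection} and Corollary~\ref{C:roots}. We will use the following consequence of Theorem~\ref{T:Tits}: a word formed by two syllables with distinct vertices is reduced.

\begin{theorem}\label{T:sharp}
Suppose that $V$ is finite and $\mu(x)=\infty$ for all $x\in V$. The following are equivalent:
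\begin{enumerate}
\item Any two parabolic subgroups intersect in a parabolic subgroup.
\item Every parabolic subgroup is closed under roots.
\item $G$ is residually torsion-free nilpotent.
\item $G$ is bi-orderable.
\item Every $\varphi_x$ is the identity, that is, all defining relations are commutations.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that 5 holds. Replacing the order by the trivial one changes neither the group nor its parabolic subgroups, and makes every subset of $V$ saturated. So 1 and 2 follow from Theorem~\ref{T:intersection} and Corollary~\ref{C:roots}. Moreover $G$ is a right-angled Artin group, so 3 holds by~\cite{DK}. It is classical that 3 implies~4.

Now suppose that 5 fails. We will show that 1, 2 and 4 fail, and hence so does~3. Choose $y<x$ with $\varphi_x(y)\neq y$. As $V$ is finite, the orbit of $y$ under $\varphi_x$ has some finite size $m\ge2$. The set $\{x\}$ is parabolic, so $P=\langle x\rangle$ and $Q=yPy^{-1}$ are parabolic subgroups. For $k\in\Z$,
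\[
y^{-1}x^ky=y^{-1}\varphi_x^k(y)\,x^k.
\]
Thus $x^k\in Q$ if and only if $y^{-1}\varphi_x^k(y)\in P$. By Corollary~\ref{C:standard}, this happens exactly when $\varphi_x^k(y)=y$. Therefore
\[
P\cap Q=\langle x^m\rangle.
\]
Consider the homomorphism $G\to\Z$ sending every vertex to $1$. It is surjective on every nontrivial parabolic subgroup, while it sends $P\cap Q$ onto $m\Z$. So 1 fails. Since $x^m\in Q$ and $x\notin Q$, condition 2 fails. Finally, $x$ and $yxy^{-1}$ are distinct elements with the same $m$-th power, which is impossible in a bi-orderable group.
\end{proof}

\begin{example}
Let $J_5$ be the cactus group of the symmetric group on five letters. We write $x_{p,q}$ for the generator which reverses the interval $[p,q]$. The set $X=\{x_{1,5},x_{2,4}\}$ is parabolic but not saturated, and $P=G_X$ is isomorphic to $(\Z/2\Z)^2$.

Let $y=x_{2,3}$. Both elements of $X$ conjugate $y$ to $x_{3,4}$, so their product commutes with $y$. On the other hand, for $x\in X$ we have $yxy=x_{2,3}\,x_{3,4}\,x$. This is not in $P$, as $x_{2,3}\,x_{3,4}\notin P$ by Corollary~\ref{C:standard}. Hence
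\[
P\cap yPy^{-1}=\{1,\ x_{1,5}\,x_{2,4}\}.
\]
This nontrivial subgroup lies in the kernel of the homomorphism $J_5\to\Z/2\Z$ sending every generator to $1$. So it contains no conjugate of a generator, and it is not parabolic.
\end{example}

\end{document}
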